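\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ad}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}

\title{On Kaplansky's Fifth Conjecture for Quasi-Triangular Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a finite dimensional Hopf algebra with an R-matrix, over a field $k$ of any characteristic. We prove that $S^2=\id$ whenever $H$ is semisimple or cosemisimple. Thus Kaplansky's fifth conjecture holds for all quasi-triangular and all coquasi-triangular Hopf algebras. The proof uses the adjoint-stable subcoalgebras of the transmuted braided group $H_R$.

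If $H$ is semisimple and $k$ is algebraically closed of characteristic $p$, we also determine the structure of $H$. It is a bosonization $B\#H_0$, where $H_0$ is semisimple and cosemisimple and $B$ is a twisted form of the algebra of functions on an abelian $p$-group. Consequently $(H,R)$ lifts to characteristic zero, and the dimensions of the irreducible $H$-modules divide $\dim H$.
\end{abstract}

\noindent\textbf{2020 MATHEMATICS SUBJECT CLASSIFICATION}: 16T05, 18M15

\section{Introduction}

In 1975 Kaplansky \cite{Ka} published ten conjectures on Hopf algebras. The fifth asserts that the antipode $S$ of a finite dimensional Hopf algebra $H$ satisfies $S^2=\id$ as soon as $H$ or $H^*$ is semisimple. Larson and Radford \cite{LR1,LR2} proved it in characteristic zero in 1988.

In characteristic $p$, a semisimple Hopf algebra need not be cosemisimple. Etingof and Gelaki \cite{EG2} proved the conjecture for Hopf algebras having both properties, by lifting them to characteristic zero. The conjecture also holds when $p$ is large compared with $\dim H$, by Sommerh\"auser \cite{So} and by \cite{EG2}. None of these results applies when $p$ divides $\dim H$, and it is not known whether every semisimple Hopf algebra can be lifted (see \cite{Et} for the lifting problem).

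For triangular Hopf algebras there are classifications in every characteristic, and they imply the conjecture. The cosemisimple ones were described by Aljadeff, Etingof, Gelaki and Nikshych \cite{AEGN}, and the semisimple ones are covered by Ostrik's theorem \cite{Os}. For a general R-matrix, the results of Drinfeld \cite{Dr} and Radford \cite{Ra1} give $S^4=\id$ under either hypothesis. To our knowledge, the passage from $S^4$ to $S^2$ has not been made.

This leads to two questions. Is a semisimple or cosemisimple quasi-triangular Hopf algebra always involutory? Can the semisimple ones be described in terms of characteristic zero?

We answer both questions affirmatively. The conjecture for Hopf algebras such that neither $H$ nor $H^*$ has an R-matrix is not decided here.

Our method comes from the work of Liu and Zhu \cite{LZ} on Yetter-Drinfeld modules. They observed that an adjoint-stable left coideal of $H$ is a subcoalgebra of Majid's transmuted braided group $H_R$. They split $H_R$ into such subcoalgebras, and they used a freeness theorem of Skryabin \cite{Sk} to compare dimensions on each minimal piece. Their classification assumes that $H$ is both semisimple and cosemisimple. We apply these ideas when only one of the two properties is available.

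Let $u$ be the Drinfeld element, so that $S^2$ is conjugation by $u$. The legs of $R_{21}R$ generate an adjoint-stable coideal subalgebra $K$, and $H/HK^+$ is triangular. In Section \ref{sec3} we show that $N=K+Ku$ is a semisimple algebra and a subcoalgebra of $H_R$, and we deduce that its regular trace is invariant under $H$. In Section \ref{sec4} we show that on a minimal $H$-stable ideal of $N$, every trace of $H$ is a multiple of the regular trace. Together these facts force $u$ to be central, which gives our main result (Theorem \ref{main}):
\[
H \text{ quasi-triangular, and } H \text{ or } H^* \text{ semisimple}\quad\Longrightarrow\quad S^2=\id .
\]

In Section \ref{sec5} we take $H$ semisimple over an algebraically closed field of characteristic $p$. The irreducible component $B$ of $1$ splits off from the coalgebra $H_R$, and we obtain
\[
H\cong B\#H_0,\qquad p\nmid\dim H_0,
\]
with $B$ obtained from the functions on an abelian $p$-group (Theorem \ref{structure}). For $R=1\otimes1$ this is Nagata's description \cite{Nag} of the linearly reductive finite group schemes, which is an input to our proof. It follows that $(H,R)$ lifts to characteristic zero. Hence the divisibility theorem of Etingof and Gelaki \cite{EG1} holds in characteristic $p$ without any cosemisimplicity assumption (Theorem \ref{lift}).

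The sections are arranged as follows. Section \ref{sec2} states the known results that we use. Section \ref{sec3} treats $H_R$ and the triangular quotient, and Section \ref{sec4} proves the main theorem. Section \ref{sec5} contains the structure theorem, its applications and an example.

\section{Preliminaries}\label{sec2}

All Hopf algebras over the field $k$, and all their modules, are finite dimensional. Unless stated otherwise, $k$ is algebraically closed. We write $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$ and $X^+=X\cap\ker\varepsilon$. A \emph{trace} on an algebra is a linear form $t$ with $t(ab)=t(ba)$. The character of a module $V$ is denoted by $\chi_V$.

The adjoint action is $h\ad x=\sum h_{(1)}xS(h_{(2)})$. The words \emph{stable} and \emph{invariant} refer to this action. The invariant elements of $H$ are the central ones. A \emph{normal coideal subalgebra} is an $H$-stable subalgebra $N$ with $\Delta(N)\subseteq H\otimes N$. For any $H$-stable subspace $I$ we have
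\begin{equation}\label{HI}
HI=IH,
\end{equation}
because $hx=\sum(h_{(1)}\ad x)h_{(2)}$ and $xh=\sum h_{(2)}(S^{-1}(h_{(1)})\ad x)$.

\begin{lem}[\cite{Mo,EG2,Ra2}]\label{basic}
\begin{enumerate}
\item A Hopf algebra is free over its Hopf subalgebras. Semisimplicity and cosemisimplicity are inherited by Hopf subalgebras and by Hopf quotients.
\item A Hopf algebra $T$ is semisimple and cosemisimple if and only if $S^2=\id$ and $\dim T\ne0$ in $k$. In this case $\lambda_T=\chi_T/\dim T$ is the two-sided integral of $T^*$ with $\lambda_T(1)=1$.
\item If $H$ is cosemisimple and unimodular, then the integral $\lambda$ of $H^*$ with $\lambda(1)=1$ satisfies $\lambda(ab)=\lambda(S^2(b)a)$.
\end{enumerate}
\end{lem}

\begin{lem}[\cite{Sk}]\label{skr}
\begin{enumerate}
\item $H$ is left and right free over every left coideal subalgebra $N$. If $N$ is normal, then $HN^+$ is a Hopf ideal, and the quotient map $\pi$ satisfies
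\[
N=\Big\{h \;\Big|\; \sum h_{(1)}\otimes\pi(h_{(2)})=h\otimes1\Big\},\qquad \dim H=\dim N\cdot\dim\pi(H).
\]
\item Let $E$ be a finite dimensional semisimple $H$-module algebra whose only $H$-stable ideals are $0$ and $E$. For every $E\#H$-module $V$, some direct power $V^{t}$ with $t\geq1$ is free over $E$.
\end{enumerate}
\end{lem}

Let $R=\sum R^1\otimes R^2$ be an R-matrix of $H$. Our conventions are
\[
R\Delta(h)=\Delta^{op}(h)R,\qquad(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12}.
\]
Put $Q=R_{21}R$ and $u=\sum S(R^2)R^1$. By \cite{Dr}, $(S\otimes S)R=R$ and
\begin{equation}\label{u}
S^2(h)=uhu^{-1},\qquad\Delta(u)=Q^{-1}(u\otimes u).
\end{equation}
Let $M$ be the smallest Hopf subalgebra of $H$ with $R\in M\otimes M$.

\begin{lem}[\cite{Ra1}]\label{min}
If $H$ is semisimple or cosemisimple, then $M$ is semisimple and cosemisimple.
\end{lem}

Indeed, the two legs of $R$ span Hopf subalgebras $T$ and $T'\cong T^{*cop}$. Under either hypothesis $T$ has both properties. So does its Drinfeld double, and $M$ is a quotient of this double.

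For a grouplike element $z\neq1$ of order two, and $\operatorname{char}k\ne2$, put
\[
R_z=\tfrac12(1\otimes1+1\otimes z+z\otimes1-z\otimes z).
\]
Put also $R_1=1\otimes1$. For a twist $J$, the Hopf algebra $H^J$ has coproduct $J^{-1}\Delta(\cdot)J$ and R-matrix $J_{21}^{-1}RJ$.

\begin{lem}[\cite{EG3}]\label{tri}
Let $(T,R)$ be triangular, semisimple and cosemisimple, with Drinfeld element $z$. Then $z$ is a central grouplike element with $z^2=1$, and $z=1$ if $\operatorname{char}k=2$. There is a twist $J\in T\otimes T$ such that $T^J$ is a group algebra with R-matrix $R_z$.
\end{lem}

\begin{defn}[\cite{Ma1}]
The \emph{transmuted braided group} $H_R$ is the Hopf algebra in the braided category $\Rep H$ whose underlying object is $(H,\ad)$, whose product is that of $H$, and whose coproduct is
\begin{equation}\label{DR1}
\Delta_R(h)=\sum h^{(1)}\otimes h^{(2)}=\sum h_{(1)}S(R^2)\otimes R^1\ad h_{(2)}.
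\end{equation}
\end{defn}

In particular $\Delta_R$ is $H$-linear. Formula (\ref{DR1}) is inverted by
\begin{equation}\label{DRinv}
\Delta(h)=\sum h^{(1)}R^2\otimes R^1\ad h^{(2)}.
\end{equation}

\section{The Transmuted Braided Group and the Triangular Quotient}\label{sec3}

Throughout this section $(H,R)$ is semisimple or cosemisimple. Thus $M$ has both properties, $S^2=\id$ on $M$, and $u$ is central in $M$.

The first lemma is the observation of \cite[Proposition 3.1]{LZ}. We record that stability under $M$ is enough.

\begin{lem}\label{LZ}
For all $h\in H$,
\begin{equation}\label{DR2}
\Delta_R(h)=\sum R^2\ad h_{(2)}\otimes R^1h_{(1)}.
\end{equation}
For an $M$-stable subspace $D$, the following are equivalent: $\Delta(D)\subseteq H\otimes D$; $\Delta_R(D)\subseteq H\otimes D$; $D$ is a subcoalgebra of $H_R$.
\end{lem}

\begin{proof}
Let $r$ be a second copy of $R$. Expanding (\ref{DR1}) and using $(S\otimes S)r=r$, we get
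\[
\Delta_R(h)=\sum h_{(1)}r^2S(R^2)\otimes R^1h_{(2)}r^1=\sum r^2h_{(2)}S(R^2)\otimes R^1r^1h_{(1)},
\]
which is (\ref{DR2}). The first two conditions are equivalent by (\ref{DR1}) and (\ref{DRinv}). By (\ref{DR2}), they imply $\Delta_R(D)\subseteq D\otimes H$ as well.
\end{proof}

\begin{lem}\label{int}
Let $T\supseteq M$ be a semisimple and cosemisimple Hopf subalgebra of $H$. Then $\lambda_T$ is $T$-invariant, and for $x\in T$,
\[
\sum x^{(1)}\lambda_T(x^{(2)})=\lambda_T(x)1=\sum\lambda_T(x^{(1)})x^{(2)}.
\]
\end{lem}

\begin{proof}
The form $\lambda_T$ is a trace and $S^2=\id$ on $T$, so $\lambda_T$ is $T$-invariant. By (\ref{DR1}) and (\ref{DR2}), both outer terms therefore equal $\sum x_{(1)}\lambda_T(x_{(2)})$.
\end{proof}

\begin{prop}\label{N}
Let $N\subseteq M$ be a normal coideal subalgebra of $H$, and let $\nu$ be the restriction of $\lambda_M$ to $N$.
\begin{enumerate}
\item $N$ is semisimple and $\nu$ is a nondegenerate trace. For a primitive idempotent $f\in N$ we have $\nu(f)=\dim(Nf)/\dim N\ne0$.
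\item $\nu(h\ad x)=\varepsilon(h)\nu(x)$ for all $h\in H$ and $x\in N$.
\item If a central idempotent $e$ of $N$ generates an $H$-stable ideal of $N$, then $e$ is central in $H$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $M$ is free over $N$, we have $\dim N\ne0$ in $k$ and $\nu=\chi_N/\dim N$. Let $I=\{x\in N\mid\nu(xN)=0\}$, an ideal of $N$. For $x\in I$ and $y\in N$,
\[
\sum x_{(1)}\nu(x_{(2)}y)=\sum x_{(1)}y_{(2)}S^{-1}(y_{(1)})\,\nu(x_{(2)}y_{(3)})=\sum S^{-1}(y_{(1)})\,\nu(xy_{(2)})=0 .
\]
Hence $\Delta(I)\subseteq M\otimes I$. Suppose $I\ne0$. Then $\varepsilon(I)\ne0$, and for $x\in I$ with $\varepsilon(x)=1$ we get $1=\sum S(x_{(1)})x_{(2)}\in MI$. Freeness gives $I=N$, which contradicts $\nu(1)=1$. So the regular trace form of $N$ is nondegenerate, and (1) follows.

(2) By Lemma \ref{LZ}, $N$ is a subcoalgebra of $H_R$. Apply the first identity of Lemma \ref{int} to $h\ad x\in N$:
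\[
\nu(h\ad x)1=\sum(h_{(1)}\ad x^{(1)})\,\nu(h_{(2)}\ad x^{(2)}).
\]
Replace $h$ by $h_{(2)}$ and act by $S(h_{(1)})$. This yields
\[
\nu(h\ad x)1=\sum x^{(1)}\nu(h\ad x^{(2)}).
\]
Now apply $\nu$ and use the second identity of Lemma \ref{int}. We obtain $\nu(h\ad x)=\nu(x)\nu(h\ad1)=\varepsilon(h)\nu(x)$.

(3) By (\ref{HI}), $He=eH$. So $he=ehe=eh$ for every $h\in H$.
\end{proof}

We now introduce the triangular quotient of $H$, which was studied in \cite{Nat}. Let $K\subseteq M$ be the subalgebra generated by the elements $(f\otimes\id)Q$, $f\in H^*$. Since $Q=\sum Q^1\otimes Q^2$ commutes with $\Delta(H)$,
\[
\sum Q^1\otimes h\ad Q^2=\sum S(h_{(1)})Q^1h_{(2)}\otimes Q^2 .
\]
Moreover $(\id\otimes\Delta)Q=R_{21}Q_{13}R_{12}$. Therefore $K$ is a normal coideal subalgebra. Let
\[
\pi:H\longrightarrow\bar H=H/HK^+,\qquad \bar M=\pi(M),\qquad z=\pi(u).
\]
We have $(\id\otimes\pi)Q=1\otimes1$. So $\bar H$ is triangular, and by (\ref{u})
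\begin{equation}\label{uz}
(\id\otimes\pi)\Delta(u)=u\otimes z .
\end{equation}
Choose a twist $J\in\bar M\otimes\bar M$ as in Lemma \ref{tri}, and put $L=\bar H^J$. Its R-matrix is $R_z$.

The next proposition can be extracted from the classifications in \cite{AEGN,Os}. We give a direct proof, using the passage to Hopf superalgebras from \cite{AEG}.

\begin{prop}\label{quot}
The element $z$ is central in $\bar H$, and $L$ is cocommutative. If $H$ is cosemisimple, then $L$ is a group algebra.
\end{prop}

\begin{proof}
If $H$ is semisimple, so is $L$. We first show that the same holds for cosemisimplicity. In that case $\bar H=\bar M\oplus P$, where $P$ is the sum of the simple subcoalgebras not contained in $\bar M$. Let $X,Z$ be simple $\bar M$-comodules and $Y$ a simple $\bar H$-comodule. If $Z$ occurs in $X\otimes Y$ or in $Y\otimes X$, then by duality $Y$ is an $\bar M$-comodule. Hence $P$ is an $\bar M$-bimodule, and $L=\bar M^J\oplus P$ as a coalgebra. Since $\bar M^J$ is a group algebra, $k1$ is a direct summand of the coalgebra $L$. The projection onto it is an integral with value $1$ at $1$, so $L$ is cosemisimple.

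Suppose that $z$ is not central. Then $\operatorname{char}k\ne2$, and conjugation by $z$ gives a grading $L=L_{\bar0}\oplus L_{\bar1}$ with $L_{\bar1}\ne0$. For the R-matrix $R_z$, formulas (\ref{DR1}) and (\ref{DR2}) read
\[
\Delta_R(h)=\sum h_{(1)}z^{|h_{(2)}|}\otimes h_{(2)}=\sum h_{(2)}\otimes z^{|h_{(2)}|}h_{(1)}.
\]
Thus $L_R$ is a super-cocommutative Hopf superalgebra. Its dual is a product of local superalgebras, indexed by the grouplike elements of $L_R$. These grouplike elements are even, and translation by them shows that the local factors are isomorphic. So the factor at $1$ has a nonzero odd part. If $\mathfrak m$ is its maximal ideal, then $\mathfrak m/\mathfrak m^2$ has a nonzero odd part too. This gives a nonzero odd primitive element $x\in L_R$. In $L$ we have
\[
\Delta(x)=x\otimes1+z\otimes x,\qquad zx=-xz,\qquad\varepsilon(x)=0.
\]
The subcoalgebra spanned by $1,z,x$ is not cosemisimple, so $L$ is not cosemisimple.

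Nor is $L$ semisimple. To see this, note that $x^2$ is primitive and commutes with $z$. So $T_0=k[z,x^2]$ and $T=T_0\oplus T_0x$ are Hopf subalgebras. We have $0<\dim T_0x\le\dim T_0$, and $\dim T_0$ divides $\dim T$. Hence $a\mapsto ax$ is injective on $T_0$. Let $t\neq0$ be an integral of the commutative algebra $T_0$. Then $tx\ne0$ and $ztx=tx$. Also $xtx\in T_0$ and $(xtx)x=x(tx^2)=0$, so $xtx=0$. Thus $tx$ is a nonzero left integral of $T$ with $\varepsilon(tx)=0$. By Maschke's theorem $T$ is not semisimple, and neither is $L$.

This contradiction shows that $z$ is central. Then $R_z$ commutes with $\Delta(L)$, so $L$ is cocommutative. Finally, a cocommutative cosemisimple Hopf algebra over $k$ is a group algebra.
\end{proof}

\begin{cor}\label{KN}
\begin{enumerate}
\item $N=K+Ku$ is a normal coideal subalgebra of $H$ contained in $M$.
\item If $H$ is cosemisimple, then $H$ is unimodular.
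\end{enumerate}
\end{cor}

\begin{proof}
(1) By (\ref{uz}) and Lemma \ref{skr}(1), $u^2\in K$. As $u$ is central in $M$, the space $N$ is a subalgebra. It is a left coideal by (\ref{u}), because $Q^{-1}\in M\otimes K$. Since $z$ is central,
\[
(\id\otimes\pi)\Delta(h\ad u)=\sum h_{(1)}uS(h_{(4)})\otimes\pi(h_{(2)})\,z\,\pi(Sh_{(3)})=(h\ad u)\otimes z .
\]
So $(h\ad u)u^{-1}\in K$ by Lemma \ref{skr}(1), and $N$ is $H$-stable.

(2) By Proposition \ref{N}, $K^+=K(1-e)$ for an idempotent $e$ which is central in $H$. The integrals in $H$ lie in $He$, and $\pi$ maps $He$ isomorphically onto $\bar H$. As an augmented algebra, $\bar H$ is the group algebra $L$, which is unimodular.
\end{proof}

\section{The Square of the Antipode}\label{sec4}

We keep the hypotheses of Section \ref{sec3}, and put $N=K+Ku$ and $\nu=\lambda_M|_N$. By Proposition \ref{N},
\[
N=N_1\oplus\cdots\oplus N_r,\qquad N_i=Ne_i,
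\]
where the $N_i$ are the minimal $H$-stable ideals and the $e_i$ are central idempotents of $H$ with sum $1$. The proof of the next result follows the use of Lemma \ref{skr}(2) in \cite[Section 5.3]{LZ}.

\begin{prop}\label{traces}
Let $t$ be a trace on $H$. For each $i$ there is $\kappa_i\in k$ such that $t=\kappa_i\nu$ on $N_i$. If $\kappa_i\ne0$, then $ue_i$ is central in $H$.
\end{prop}

\begin{proof}
Let $f,f'\in N_i$ be primitive idempotents, and put $d=\dim Nf$ and $d'=\dim Nf'$. Let $V$ be an irreducible $H$-module. Either $e_iV=0$, or $e_iV=V$. In the second case $V$ is an $N_i\#H$-module, because $hxv=\sum(h_{(1)}\ad x)h_{(2)}v$. By Lemma \ref{skr}(2), a direct power of $V$ is then free over $N_i$. In both cases we get an equality of integers
\[
d'\dim fV=d\dim f'V .
\]
Now $\dim fV$ is the multiplicity of the projective cover of $V$ in $Hf$. Hence $(Hf)^{d'}\cong(Hf')^{d}$. So the corresponding diagonal idempotent matrices over $H$ have the form $ab$ and $ba$, and
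\[
d'\,t(f)=d\,t(f').
\]
By Proposition \ref{N}(1), $d$ and $d'$ are nonzero in $k$ and $t(f)/\nu(f)=t(f')/\nu(f')$. A trace on $N_i$ is determined by its values on primitive idempotents. This proves the first assertion.

By (\ref{u}), $S(h)u=uS^{-1}(h)$. Therefore
\begin{equation}\label{qtr}
t\big(u(h\ad x)\big)=\sum t\big(uS^{-1}(h_{(2)})h_{(1)}x\big)=\varepsilon(h)\,t(ux).
\end{equation}
Assume $\kappa_i\ne0$ and put $a=ue_i\in N_i$. For $x\in N$ we have $\nu(ax)=\kappa_i^{-1}t(ue_ix)$. Since $e_i$ is invariant, (\ref{qtr}) shows that $x\mapsto\nu(ax)$ is $H$-invariant. Using Proposition \ref{N}(2), we obtain
\[
\nu\big((h\ad a)x\big)=\sum\nu\big(h_{(1)}\ad(a\,(S(h_{(2)})\ad x))\big)=\nu\big(a\,(S(h)\ad x)\big)=\varepsilon(h)\nu(ax).
\]
As $\nu$ is nondegenerate, $h\ad a=\varepsilon(h)a$. So $a$ is central.
\end{proof}

\begin{thm}\label{main}
Let $H$ be a finite dimensional quasi-triangular or coquasi-triangular Hopf algebra over an arbitrary field. If $H$ is semisimple or cosemisimple, then $S^2=\id$.
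\end{thm}

\begin{proof}
The hypotheses are preserved by extension of scalars, so we may assume that $k$ is algebraically closed. Passing to $H^*$ if necessary, we may assume that $H$ is quasi-triangular. By Proposition \ref{traces}, it is enough to find for each $i$ a trace on $H$ which does not vanish on $N_i$. Then $u=\sum_i ue_i$ is central, and $S^2=\id$ by (\ref{u}).

Suppose that $H$ is semisimple. Choose an irreducible module $V$ with $e_iV=V$. The $H$-module $\operatorname{End}(V)$ is semisimple, and its invariants are the scalars. So a nonzero invariant linear form on $\operatorname{End}(V)$ does not vanish at $\id_V$. The form $\varphi\mapsto\operatorname{Tr}(u\varphi)$ is nonzero, and it is invariant by the computation (\ref{qtr}). Thus $\chi_V(ue_i)=\chi_V(u)\ne0$, and we take $t=\chi_V$.

Suppose that $H$ is cosemisimple. Let $\lambda$ be the integral of $H^*$ with $\lambda(1)=1$, and put $t(x)=\lambda(ux)$. By Corollary \ref{KN}(2) and Lemma \ref{basic}(3),
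\[
t(ab)=\lambda(S^2(b)ua)=\lambda(uba)=t(ba).
\]
The restriction of $\lambda$ to $M$ is $\lambda_M$, so $t(x)=\nu(ux)$ for $x\in N$. Since $\nu$ is nondegenerate and $u$ is a unit of $N$, the trace $t$ does not vanish on $N_i$.
\end{proof}

By Lemma \ref{basic}(2), we get the following extension of the Larson-Radford theorem.

\begin{cor}\label{LR}
Let $H$ be quasi-triangular or coquasi-triangular, with $\dim H\ne0$ in $k$. Then $H$ is semisimple if and only if it is cosemisimple.
\end{cor}

\begin{rem}
The hypothesis of Theorem \ref{main} cannot be weakened to the conclusion of Lemma \ref{min}. Sweedler's $4$-dimensional Hopf algebra has the R-matrix $R_z$, for which $M=k\langle z\rangle$, and its antipode has order $4$.
\end{rem}

\section{Semisimple Quasi-Triangular Hopf Algebras}\label{sec5}

In this section $k$ is algebraically closed of characteristic $p>0$, and $(H,R)$ is semisimple. By Proposition \ref{quot}, $L=\bar H^J$ is cocommutative and semisimple. Nagata's theorem \cite{Nag} (see also \cite[Chapter 5]{Mo}) gives
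\[
L=k^A\#k\Gamma .
\]
Here $\Gamma$ is the group of grouplike elements of $L$ and has order prime to $p$. The irreducible component of $1$ is the algebra $k^A$ of functions on a finite abelian $p$-group $A$.

Since $\bar M^J$ is a group algebra, $J\in k\Gamma\otimes k\Gamma$. So the subspace $k\Gamma$ is also a Hopf subalgebra $\bar H_0\supseteq\bar M$ of $\bar H$, and $\bar H_0^{\,J}=k\Gamma$.

\subsection{Structure of $H$ as a bosonization}

\begin{lem}\label{H0}
The space $H_0=\{h\in H\mid(\id\otimes\pi)\Delta(h)\in H\otimes\bar H_0\}$ is a semisimple and cosemisimple Hopf subalgebra containing $M$. It is the coradical of $H$, and $\dim H=|A|\dim H_0$.
\end{lem}

\begin{proof}
By its definition, $H_0$ is a left coideal subalgebra containing $M$. Thus
\[
\Delta^{op}(H_0)=R\,\Delta(H_0)R^{-1}\subseteq H\otimes H_0,
\]
and $H_0$ is a Hopf subalgebra.

Let $\mathfrak r\subseteq\bar H^*\subseteq H^*$ be the annihilator of $\bar H_0$. The coradical filtration of $L$ consists of $k\Gamma$-bimodules, so it is a coalgebra filtration of $\bar H$ as well. Hence $\mathfrak r$ is nilpotent. The annihilator of $H_0$ is $H^*\mathfrak r$. It is a two-sided ideal, so $(H^*\mathfrak r)^n\subseteq H^*\mathfrak r^n$ and it is nilpotent. Therefore $H_0$ contains the coradical.

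As $H^*$ is free over $\bar H^*$ of rank $\dim K$, we have $\dim H_0=|\Gamma|\dim K$. This is prime to $p$, because $\dim K$ divides $\dim M$. By Corollary \ref{LR}, $H_0$ is cosemisimple. Finally $\dim H=|A|\,|\Gamma|\dim K$.
\end{proof}

Let $B$ be the irreducible component of $1$ in the coalgebra $H_R$. It is the union of the wedge powers $B_n=\bigwedge^{n+1}k1$.

\begin{prop}\label{B}
$B$ is a Hopf subalgebra of $H_R$ in $\Rep H$, and the multiplication map $B\otimes H_0\to H$ is bijective.
\end{prop}

\begin{proof}
Each $B_n$ is $H$-stable, since $\Delta_R$ is $H$-linear. As $\Delta_R$ is multiplicative in the braided sense, the spaces $\sum_iB_iB_{n-i}$ form a coalgebra filtration of $BB$ starting at $k1$. So $BB\subseteq B$. Thus $B$ is a connected sub-bialgebra of $H_R$, and hence a Hopf subalgebra.

We show that $B$ splits off from $H_R$. The coradical filtration of $H$ consists of $H_0$-bimodules, so it is a coalgebra filtration of $H_R$. Hence the restriction map $H_R^*\to(H_0)_R^*$ has nilpotent kernel. It remains surjective on the subalgebras of $M$-invariant forms, because $M$ is semisimple. By Lemma \ref{int}, $\lambda_{H_0}$ is an $M$-invariant idempotent of $(H_0)_R^*$. Lift it to an $M$-invariant idempotent $\eta\in H_R^*$, and put
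\[
E(h)=\sum h^{(1)}\eta(h^{(2)}).
\]
Then $E$ is an $M$-linear idempotent endomorphism of the left $H_R$-comodule $H$. By Lemma \ref{LZ}, its image $I$ and its kernel $P$ are subcoalgebras of $H_R$ and left coideals of $H$.

On $H_0$ we have $E(h)=\lambda_{H_0}(h)1$, so $I\cap H_0=k1$. The coradical of $H_R$ lies in $H_0$, so $I$ is connected. Since $H_R=I\oplus P$ and $1\notin P$, it follows that $I=B$.

Therefore $B$ is an injective left $H$-comodule with socle $k1$, and the tensor product comodule $B\otimes H_0$ is injective. For a simple comodule $W$,
\[
\Hom^H(W,B\otimes H_0)\cong\Hom^H(W\otimes H_0^{\vee},B),
\]
where $H_0^\vee$ is the appropriate dual comodule. The comodule $W\otimes H_0^\vee$ is an $H_0$-comodule, hence semisimple, so all these maps land in $k1$. Thus the socle of $B\otimes H_0$ is $1\otimes H_0$. Multiplication $B\otimes H_0\to H$ is now a map of injective comodules which is bijective on socles, so it is bijective.
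\end{proof}

Twisting by $J$ and pulling back along $\pi$ give a braided tensor functor
\[
F:\Rep(k\Gamma,R_z)\xrightarrow{\ \sim\ }\Rep\bar H_0\longrightarrow\Rep H_0 .
\]
Because $(\id\otimes\pi)Q=1\otimes1$, every object in the image of $F$ has trivial double braiding with all $H_0$-modules.

\begin{thm}\label{structure}
Let $(H,R)$ be a semisimple quasi-triangular Hopf algebra over an algebraically closed field of characteristic $p$. Then its coradical $H_0$ is a semisimple and cosemisimple Hopf subalgebra with $R\in H_0\otimes H_0$, and $H$ is the bosonization
\[
H\cong F(k^A)\#H_0 .
\]
Here $A$ is a finite abelian $p$-group with an action of $\Gamma$ in which $z$ acts trivially.

Conversely, let $(H_0,R)$ be semisimple, cosemisimple and quasi-triangular, and let $\Gamma,z,F$ be attached to its triangular quotient. For every such $A$, the Hopf algebra $F(k^A)\#H_0$ is semisimple and has the R-matrix $R$.
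\end{thm}

\begin{proof}
We have $hb=\sum(h_{(1)}\ad b)h_{(2)}$ for $h\in H_0$ and $b\in B$. Together with (\ref{DRinv}) and Proposition \ref{B}, this says that $H$ is the bosonization $B\#H_0$ in the sense of \cite{Ma2}.

Next, $\bar H=\pi(B)\pi(H_0)$, where $\dim B=|A|$ and $\pi(H_0)\subseteq\bar H_0$. Comparing dimensions, we see that $\pi$ is injective on $B$, that $\pi(H_0)=\bar H_0$, and that $\bar H=\pi(B)\#\bar H_0$. So $B$ is the pullback of the Hopf algebra $\pi(B)$ in $\Rep\bar H_0$.

Let $B'$ be the Hopf algebra in $\Rep(k\Gamma,R_z)$ corresponding to $\pi(B)$, so that $B\cong F(B')$. Bosonization commutes with twisting \cite{MO}. Hence $L\cong B'\#k\Gamma$, and $B'$ is the algebra of coinvariants of a Hopf projection $L\to k\Gamma$. Such a projection maps the connected coalgebra $k^A$ into $k1$. Thus $k^A\subseteq B'$, and equality holds by dimension. The element $z$ acts trivially because it is central in $L$.

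For the converse, $F(k^A)$ is cocommutative and has trivial double braiding with all $H_0$-modules. So the braiding of $\Rep H_0$ is $F(k^A)$-linear on $F(k^A)$-modules, which means that $R$ is an R-matrix of the bosonization. The normalized integral of $k^A$ is $\Gamma$-invariant. Its product with the normalized integral of $H_0$ is an integral of the bosonization with counit $1$.
\end{proof}

\subsection{Liftings and Applications}

Let $\mathcal O$ be the ring of Witt vectors of $k$. A \emph{lifting} of a Hopf algebra over $k$ is a Hopf algebra over $\mathcal O$ which is free as a module and reduces to it modulo $p$. By \cite[Section 2]{EG2}, semisimple and cosemisimple Hopf algebras have unique liftings. The Hopf maps between them, and their R-matrices, also lift uniquely.

\begin{thm}\label{lift}
Let $(H,R)$ be a semisimple quasi-triangular Hopf algebra over an algebraically closed field of characteristic $p$. Then $(H,R)$ lifts to a quasi-triangular Hopf algebra over $\mathcal O$. The dimension of every irreducible $H$-module divides $\dim H$ and is prime to $p$.
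\end{thm}

\begin{proof}
Let $(\tilde H_0,\tilde R)$ be the lifting of $(H_0,R)$, and let $\tilde\pi$ be the lifting of $\pi:H_0\to\bar H_0$.

The twist $J^{-1}$ of $k\Gamma$ lifts to a twist of $\mathcal O\Gamma$. Indeed, the obstruction to passing from $\mathcal O/p^n$ to $\mathcal O/p^{n+1}$ is a class in the third cohomology of the cobar complex of $\bar H_0$. This group is $\operatorname{Ext}^3_{\bar H_0^*}(k,k)$, which vanishes because $\bar H_0$ is cosemisimple. By uniqueness, the target of $\tilde\pi$, with the R-matrix $(\tilde\pi\otimes\tilde\pi)\tilde R$, is a twist of $(\mathcal O\Gamma,R_z)$. So $F$ lifts to a braided tensor functor $\tilde F$ on $\mathcal O$-free representations.

The elements $(\id\otimes\tilde\pi)\tilde R$ and $(\id\otimes\tilde\pi)\tilde R_{21}^{-1}$ are the tensors of two Hopf maps from $\tilde H_0^{*cop}$ to the target of $\tilde\pi$. These maps agree modulo $p$, so they are equal. Hence the objects in the image of $\tilde F$ have trivial double braiding with all $\tilde H_0$-modules. As in the proof of Theorem \ref{structure},
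\[
\tilde H=\tilde F(\mathcal O^A)\#\tilde H_0
\]
has the R-matrix $\tilde R$. It reduces to $H$ modulo $p$.

Since $H$ is a product of matrix algebras over $k$ and $\mathcal O$ is complete, $\tilde H$ is a product of matrix algebras over $\mathcal O$ of the same sizes. These sizes are therefore the dimensions of the irreducible modules of a semisimple quasi-triangular Hopf algebra of dimension $\dim H$ in characteristic zero. They divide $\dim H$ by \cite{EG1}.

Finally, for an irreducible module $V$ we saw in the proof of Theorem \ref{main} that $\chi_V(u)\ne0$. As $u$ acts on $V$ by a scalar, $\dim V\ne0$ in $k$.
\end{proof}

\begin{exam}
Let $p$ be odd, and let $H_8$ be the Kac-Paljutkin algebra. Let $x,y$ be its two non-central grouplike elements. As noted in \cite{LZ},
\[
R=\tfrac12(1\otimes1+1\otimes x+y\otimes1-y\otimes x)
\]
is an R-matrix. The element $R_{21}R$ is the nondegenerate alternating bicharacter on the character group of $\langle x,y\rangle$. So $K=k\langle x,y\rangle$, the group $\Gamma$ has order $2$, and $z=1$.

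By Theorem \ref{structure}, the semisimple quasi-triangular Hopf algebras with coradical $(H_8,R)$ are exactly the algebras $k^A\#H_8$, where $A$ is a finite abelian $p$-group with an automorphism of order at most $2$. For $A\ne0$ they are not cosemisimple, and $R$ is not triangular.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AEGN} E.~Aljadeff, P.~Etingof, S.~Gelaki, and D.~Nikshych. On twisting of finite-dimensional Hopf algebras. \emph{J. Algebra}, 256:484--501, 2002.

\bibitem{AEG} N.~Andruskiewitsch, P.~Etingof, and S.~Gelaki. Triangular Hopf algebras with the Chevalley property. \emph{Michigan Math. J.}, 49:277--298, 2001.

\bibitem{Dr} V.~G. Drinfeld. Almost cocommutative Hopf algebras. \emph{Algebra i Analiz}, 1(2):30--46, 1989.

\bibitem{Et} P.~Etingof. On faithfulness of the lifting for Hopf algebras and fusion categories. \emph{Algebra Number Theory}, 12:551--569, 2018.

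\bibitem{EG1} P.~Etingof and S.~Gelaki. Some properties of finite-dimensional semisimple Hopf algebras. \emph{Math. Res. Lett.}, 5:191--197, 1998.

\bibitem{EG2} P.~Etingof and S.~Gelaki. On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic. \emph{Internat. Math. Res. Notices}, (16):851--864, 1998.

\bibitem{EG3} P.~Etingof and S.~Gelaki. The classification of triangular semisimple and cosemisimple Hopf algebras over an algebraically closed field. \emph{Internat. Math. Res. Notices}, (5):223--234, 2000.

\bibitem{Ka} I.~Kaplansky. \emph{Bialgebras}. Lecture notes, University of Chicago, 1975.

\bibitem{LR1} R.~G. Larson and D.~E. Radford. Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple. \emph{J. Algebra}, 117:267--289, 1988.

\bibitem{LR2} R.~G. Larson and D.~E. Radford. Semisimple cosemisimple Hopf algebras. \emph{Amer. J. Math.}, 110:187--195, 1988.

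\bibitem{LZ} Z.~Liu and S.~Zhu. On the structure of irreducible Yetter-Drinfeld modules over quasi-triangular Hopf algebras. arXiv preprint, November 2018.

\bibitem{Ma1} S.~Majid. Braided groups and algebraic quantum field theories. \emph{Lett. Math. Phys.}, 22:167--175, 1991.

\bibitem{Ma2} S.~Majid. Cross products by braided groups and bosonization. \emph{J. Algebra}, 163:165--190, 1994.

\bibitem{MO} S.~Majid and R.~Oeckl. Twisting of quantum differentials and the Planck scale Hopf algebra. \emph{Comm. Math. Phys.}, 205:617--655, 1999.

\bibitem{Mo} S.~Montgomery. \emph{Hopf algebras and their actions on rings}. CBMS Regional Conference Series in Mathematics 82. Amer. Math. Soc., 1993.

\bibitem{Nag} M.~Nagata. Complete reducibility of rational representations of a matric group. \emph{J. Math. Kyoto Univ.}, 1:87--99, 1961.

\bibitem{Nat} S.~Natale. $R$-matrices and Hopf algebra quotients. \emph{Int. Math. Res. Not.}, 2006.

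\bibitem{Os} V.~Ostrik. On symmetric fusion categories in positive characteristic. \emph{Selecta Math. (N.S.)}, 26, 2020.

\bibitem{Ra1} D.~E. Radford. Minimal quasitriangular Hopf algebras. \emph{J. Algebra}, 157:285--315, 1993.

\bibitem{Ra2} D.~E. Radford. The trace function and Hopf algebras. \emph{J. Algebra}, 163:583--622, 1994.

\bibitem{Sk} S.~Skryabin. Projectivity and freeness over comodule algebras. \emph{Trans. Amer. Math. Soc.}, 359:2597--2623, 2007.

\bibitem{So} Y.~Sommerh\"auser. On Kaplansky's fifth conjecture. \emph{J. Algebra}, 204:202--224, 1998.

\end{thebibliography}
\end{document}
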